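\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thmx}{Main Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
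\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}

\title{Schubert compactifications beyond matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galgano, Gesmundo and Keneshlou described the closure $Y_L\subseteq\Gr(n,n+m)$ of a pencil $L$ of $n\times m$ matrices. We extend their results on singularities, syzygies, degree and reconstruction to linear spaces of higher dimension $a$. For every net, the normalisation of $Y_L$ has rational singularities, is arithmetically Cohen--Macaulay and is defined by quadrics and cubics. We determine exactly where the last row of its Betti table is nonzero; for pencils, this shows that the known range for property $N_p$ is optimal. For a general $L$ of any dimension, we prove that $Y_L$ is Cohen--Macaulay if and only if it has rational singularities, and we decide when this happens in all formats but three. For $3\le n\le m$ and codimension at least $5$, the condition is $4(a-4)<3n(m-n)$, with two sporadic additions. The degree formula and the reconstruction theorem are extended to arbitrary $L$.
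\end{abstract}

\maketitle

\section{Introduction}

The way in which a linear space of matrices meets the rank strata becomes visible once the space is compactified. Let $V,W$ be complex vector spaces of dimensions $n,m$. Sending a linear map to its graph identifies $\Hom(V,W)$ with the big cell of $\Gr(n,V\oplus W)$. The closure $Y_L$ of a linear subspace $L\subseteq\Hom(V,W)$ is the \emph{Schubert variety of $L$}. Classical Schubert varieties are of this form, and so are the matroid Schubert varieties of \cite{AB16}.

Galgano, Gesmundo and Keneshlou \cite{GGK26} treat the case $\dim L=2$, using the Kronecker normal form. Their first main theorem states that $Y_L$ is then normal with quotient singularities, is defined by quadrics, and satisfies property $N_p$ in an explicit range. It also computes the degree, the Schubert class and the cohomology ring. Their second main theorem recovers the regular component of the pencil from $Y_L$. They raise the question of higher dimension, and give examples with $\dim L=4,6,7$ where normality, linear normality and quadratic generation fail.

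In this work we determine how far these results extend. Throughout, $a=\dim L\ge2$, $c=nm-a$, and $r$ is the generic rank of $L$. Let $D_k=D_k(L)\subseteq\Sym^kL^*$ be the span of the $k\times k$ minors. Fix a log resolution $\rho:X\to\bbP L$ of the linear series $D_1,\dots,D_r$, and let $H_k$ be the moving part of $\rho^*D_k$, with $H_0=0$. Set
\[
N=\sum_{k=0}^r h^0(X,H_k),\qquad g=\sum_{k=1}^{r-1}h^0(X,K_X+H_k).
\]
Our first result covers all pencils and all nets.

\begin{thmx}\label{thm:A}
Let $L$ be any linear space of matrices of dimension $a\le3$, and let $\nu:\overline{Y}_L\to Y_L$ be the normalisation. Then:
\begin{enumerate}
\item $\overline Y_L$ has rational singularities;
\item $\nu^*\calO(1)$ embeds $\overline Y_L$ in $\bbP^{N-1}$ as a projectively normal, arithmetically Cohen--Macaulay variety;
\item $Y_L$ itself is projectively normal if and only if $D_k=H^0(X,H_k)$ for all $k$, which is always the case if $a=2$;
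\item the Koszul cohomology groups $K_{p,q}(\overline Y_L)$ vanish for $q>a$, and
\[K_{p,a}(\overline Y_L)\ne0\iff N-a-g\le p\le N-a-1;\]
\item the ideal of $\overline Y_L$ is generated in degree at most $a$.
\end{enumerate}
\end{thmx}

This is sharp (see Section~\ref{sec:sharp}). For nets, $Y_L$ need not be normal, the singularities of $\overline Y_L$ need not be quotient singularities, and cubic generators do occur. For $a=4$, item (1) is false.

In higher dimension we therefore turn to general linear spaces, where a threshold appears. Transposing $L$ does not change $Y_L$, so we may assume $n\le m$.

\begin{thmx}\label{thm:B}
Let $n\le m$, and let $L\subseteq\Hom(V,W)$ be general of dimension $a$ and codimension $c$. Then $Y_L$ is Cohen--Macaulay if and only if it has rational singularities. Suppose that $(a,n,m)$ is not $(11,4,5)$, $(15,4,6)$ or $(19,4,7)$. Then these properties hold if and only if one of the following occurs:
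\begin{enumerate}
\item $4(a-4)<3n(m-n)$;
\item $n\le2$;
\item $c\le4$;
\item $n=m=4$ and $a\in\{7,8\}$.
\end{enumerate}
If $m\ge n+7$ or $c\ge n^2-4$, they are also equivalent to the normality of $Y_L$.
\end{thmx}

The degree formula and the reconstruction theorem need no hypothesis on $L$.

\begin{thmx}\label{thm:C}
Let $L,L'$ be arbitrary linear spaces of matrices.
\begin{enumerate}
\item $\deg Y_L=\sum_{k=1}^r\sum_{i+j=a-1}H_{k-1}^i\cdot H_k^j$.
\item $Y_L$ and $Y_{L'}$ are projectively equivalent in their linear spans if and only if some linear isomorphism $L\to L'$ identifies $D_k(L')$ with $D_k(L)$ for all $k$.
\item If $L,L'\subseteq\Hom(V,W)$, then $Y_L$ and $Y_{L'}$ are equivalent under $\GL(V\oplus W)$ if and only if $L$ and $L'$ are equivalent under $\GL(V)\times\GL(W)$.
\end{enumerate}
\end{thmx}

We do not settle the three formats excluded in Main Theorem~\ref{thm:B}, and we do not classify the normal $Y_L$ outside the stated range. The Schubert class and the cohomology ring, computed for pencils in \cite{GGK26}, are not treated here.

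\subsection{Context}
The varieties $Y_L$ are Euler-symmetric in the sense of Fu and Hwang \cite{FH20}, and Main Theorem~\ref{thm:C}(2) is a direct application of their use of fundamental forms. Our description of the normalisation is an instance of the theory of polyhedral divisors \cite{AH06,LS13}. Main Theorem~\ref{thm:A} combines it with the restriction of linear syzygies to a plane, an idea from \cite{EGHP05}, and with the Zariski--Lipman theory of complete ideals. Item (4) is modelled on the sharp $N_p$ theorem for anticanonical rational surfaces \cite{GP01}.

Most of the work goes into Main Theorem~\ref{thm:B}. Locally, a general $Y_L$ is a general residual intersection, in the sense of \cite{IN16}, of the ideal of submaximal minors of a square matrix. The key fact is that all powers of this ideal have linear first and second syzygies (Theorem~\ref{thm:linear}). For the ideal itself this is in \cite{GN72}, and for first syzygies it follows from \cite{Hun86}. We prove it using modules introduced by Raicu and Weyman \cite{RW14}.

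\subsection{Applications}
For a pencil with regular component of size $n_{\reg}$ and singular invariants summing to $\epsilon_\bullet+\eta_\bullet$, one has $X=\bbP^1$, $\deg H_r=\epsilon_\bullet+\eta_\bullet=r-n_{\reg}$ and $N-g=2r+\deg H_r$. So, by Main Theorem~\ref{thm:A}, if $g>0$ then
\[Y_L\text{ satisfies }N_p\iff p\le2n_{\reg}+3(\epsilon_\bullet+\eta_\bullet)-3 .\]
The implication from right to left is the result of \cite{GGK26}. If $g=0$, then $N_p$ holds for all $p$.

The non-normal example of \cite[Sec.~4.4]{GGK26} has $(a,n,m)=(4,3,3)$, and it lies exactly on the threshold of Main Theorem~\ref{thm:B}. Their example $(6,3,4)$, which is not linearly normal, turns out to have rational singularities. Finally, by Main Theorem~\ref{thm:C}(3), the singular Kronecker invariants, which are lost in the Pl\"ucker embedding, are retained by the embedding in the Grassmannian.

\subsection{Outline}
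Section~\ref{sec:prelim} describes the normalisation and computes the degree. Section~\ref{sec:nets} proves Main Theorem~\ref{thm:A}. Section~\ref{sec:powers} contains the commutative algebra needed for Main Theorem~\ref{thm:B}, which is proved in Section~\ref{sec:general}. Section~\ref{sec:recover} completes the proof of Main Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

On the big cell, the Pl\"ucker coordinates are the minors of all sizes. Hence the homogeneous coordinate ring of $Y_L$ is
\[R=\bbC[uD_0,\dots,uD_r]\subseteq(\Sym L^*)[u].\]
It is bigraded by the \emph{degree} $d$ in $u$ and the \emph{weight} $w$ in $L^*$. Let $\overline R$ be its normalisation. Write $H_k=kH-Z_k$, where $H$ is the pullback of a hyperplane and $Z_k$ is the fixed part of $\rho^*D_k$. For $0\le w\le dr$, write $w=dk+b$ with $0\le k<r$ and $0\le b\le d$, and set
\[H_{d,w}=(d-b)H_k+bH_{k+1}.\]

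\begin{proposition}\label{prop:normalisation}
For every $L$, the function $k\mapsto H_k$ is concave, and the following hold.
\begin{enumerate}
\item $\overline R=\bigoplus_{0\le w\le dr}H^0(X,H_{d,w})$.
\item If no $H_{d,w}$ has higher cohomology, then $\Spec\overline R$ has rational singularities, and its canonical module is $\omega=\bigoplus_{0<w<dr}H^0(X,K_X+H_{d,w})$.
\item The degree of $Y_L$ is given by Main Theorem~\ref{thm:C}(1).
\end{enumerate}
\end{proposition}

\begin{proof}
At the generic point of a prime divisor of $X$, the tautological matrix has a Smith normal form with exponents $s_1\le\dots\le s_r$. The multiplicity of $Z_k$ there is $s_1+\dots+s_k$. This gives concavity, so $\mathcal A=\bigoplus\calO_X(H_{d,w})$ is a sheaf of algebras. Let $C=\Spec_X\mathcal A$.

The line bundle $\calO(H_{d,w})$ is generated by $D_k^{d-b}D_{k+1}^b$, so $C$ is closed in $X\times\Spec R$. Thus $C\to\Spec R$ is proper. It is birational, because both sides have function field $\bbC(L)(u)$. In local coordinates $z_i$ adapted to the normal crossing divisor $\sum Z_k$, the algebra $\mathcal A$ is \'etale over the semigroup ring of the lattice points of the rational polyhedral cone
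\[\{(d,w,e):0\le w\le dr,\ e_i\ge\operatorname{mult}_{z_i}(wH-H_{d,w})\}.\]
So $C$ is normal with toric, hence rational, singularities, and $\omega_C$ is given by the interior lattice points (compare \cite[Secs.~2--3]{LS13}). Taking cohomology of $\calO_C$ and $\omega_C$ gives (1) and (2).

By (1), $\dim\overline R_d$ agrees up to $O(d^{a-1})$ with $\sum_{k=1}^r h^0(P_k,\calO(d))$, where $P_k$ is the projective bundle of quotients of $\calO(H_{k-1})\oplus\calO(H_k)$. On $P_k$, the line bundle $\calO(1)$ is globally generated, with top self-intersection $\sum_{i+j=a-1}H_{k-1}^iH_k^j$. Since $R$ and $\overline R$ have the same multiplicity, (3) follows.
\end{proof}

\section{Schubert varieties of nets of matrices}\label{sec:nets}

\subsection{Singularities and syzygies}
The proof of Main Theorem~\ref{thm:A} rests on the following substitute for the Kronecker normal form.

\begin{lemma}\label{lem:regular}
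If $a\le3$, then no $H_{d,w}$ has higher cohomology, and $\overline R$ is generated in degree $1$. If $a=2$, then $D_k=H^0(X,H_k)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\calI_k$ be the ideal sheaf on $\bbP L$ generated by $D_k$, for $1\le k\le r$. The ideal of $k\times k$ minors of a generic matrix is linearly presented \cite[Sec.~6.1]{Wey03}. Restricting its presentation gives a complex
\[\calO(-1)^{\oplus p}\to\calO^{\oplus q}\twoheadrightarrow\calI_k(k),\]
which is exact away from the zeros of $D_k$. So the kernel $\mathcal M$ of the second map receives a generically surjective map from $\calO(-1)^{\oplus p}$. Therefore $H^{a-1}(\mathcal M(2-a))=0$.

If $a=2$, this says that $D_k=H^0(X,H_k)$. The other assertions are clear on $X=\bbP^1$.

If $a=3$, we obtain $H^1(\calI_k(k-1))=0$. Also $H^2(\calI_k(k-2))=0$, so $\calI_k(k)$ is $0$-regular. The sheaf $\calJ_k=\rho_*\calO(H_k)$ is the integral closure of $\calI_k$, twisted by $\calO(k)$. It contains $\calI_k(k)$ with finite colength, so it is $0$-regular too. On a smooth surface, products of integrally closed ideals are integrally closed, and $\rho$-nef line bundles have no higher direct images \cite[Thms.~7.1 and 12.1]{Lip69}. Hence
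\[R\rho_*\calO(H_{d,w})=\calJ_k^{d-b}\calJ_{k+1}^b.\]

It remains to show that if $\calJ,\calJ'$ are $0$-regular twisted ideal sheaves on $\bbP^2$, then $\calJ\calJ'$ is $0$-regular and $H^0(\calJ)\otimes H^0(\calJ')\to H^0(\calJ\calJ')$ is onto. On $\bbP^2$, the tensor product of an $i$-regular and a $j$-regular sheaf is $(i+j)$-regular: tensor a linear presentation of the first with the second, and use that $H^2$ is right exact. So $\calJ\otimes\calJ'$ is $0$-regular. The kernel $\mathcal N$ of $H^0(\calJ)\otimes\calO\to\calJ$ is $1$-regular, so $H^1(\mathcal N\otimes\calJ')=0$. The maps $\mathcal N\otimes\calJ'\to H^0(\calJ)\otimes\calJ'$ and $\calJ\otimes\calJ'\to\calJ\calJ'$ have kernels of finite length, and both claims follow.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
By Proposition~\ref{prop:normalisation} and Lemma~\ref{lem:regular}, the ring $\overline R$ is standard graded with rational singularities. In particular it is Cohen--Macaulay, and $R=\overline R$ if and only if $R_1=\overline R_1$. This proves (1), (2) and (3).

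The canonical module $\omega$ lives in positive degrees, and $\dim\omega_1=g$. By duality, $K_{p,q}=0$ for $q>a$, and $K_{p,a}$ is dual to the kernel of the Koszul map
\[\textstyle\bigwedge^j\overline R_1\otimes\omega_1\to\bigwedge^{j-1}\overline R_1\otimes\omega_2,\qquad j=N-a-1-p.\]
Since $\omega$ is torsion free, this kernel is zero for $j\ge\dim\omega_1=g$, by Green's vanishing theorem \cite[Thm.~3.a.1]{Gre84}.

Partial derivatives map $D_k$ to $D_{k-1}$. So the $a+1$ derivations $u\partial_u,\partial_1,\dots,\partial_a$ preserve $R$, hence also $\overline R$. Contraction with them gives an injective homomorphism $\iota:\omega\to\overline R$, which preserves degrees and lowers weights by $a$. Let $0\le j<g$, and let $s_0,\dots,s_j\in\omega_1$ be independent. As in \cite[Sec.~5]{EL12}, consider
\[\textstyle\sum_i(-1)^i\,\iota(s_0)\wedge\dots\wedge\widehat{\iota(s_i)}\wedge\dots\wedge\iota(s_j)\otimes s_i.\]
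This is a nonzero element of the kernel, because $\iota(s)s'=\iota(s')s$. This proves (4).

For (5), we need $K_{1,a}=0$. By (4), it suffices to show $N-g\ge a+2$ when $g>0$. The space $\iota(\omega_1)$ has weights at most $r-a-1$. Hence $r>a$ and $N-g\ge\sum_{k=r-a}^rh^0(H_k)$. By concavity $(r-1)H_{r-1}\ge H_1+(r-2)H_r$, so the base point free divisor $H_{r-1}$ is nontrivial and $h^0(H_{r-1})\ge2$. The sum is therefore at least $a+2$.
\end{proof}

\subsection{Some examples in dimensions three and four}\label{sec:sharp}

\begin{example}
Let $L$ be a general net of $3\times4$ matrices. Then $D_3$ is the complete series of cubics through six points. The part of top weight of both $R$ and $\overline R$ is $\bbC[uD_3]$, the coordinate ring of a cubic surface. It is an algebra retract, so the ideals of $Y_L$ and $\overline Y_L$ have a minimal generator of degree $3$.
\end{example}

\begin{proposition}
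For every nonzero ideal $\mathfrak a\subseteq\bbC[x_1,\dots,x_{a-1}]$, there is a space $L$ of dimension $a$ such that the blow-up of $\Spec\bbC[x_0,\dots,x_{a-1}]$ along $(x_0)+\mathfrak a$ is an open subset of $Y_L$.
\end{proposition}

\begin{proof}
Start from a row of generators of $\mathfrak a$. Following Higman, repeatedly add a row and a column, so as to replace an entry $f+f'f''$ by $\left(\begin{smallmatrix}f&f'\\-f''&1\end{smallmatrix}\right)$. We reach a matrix with entries of degree at most $1$, whose maximal minors generate $\mathfrak a$ and whose smaller minors generate the unit ideal. Homogenise it with $x_a$, and let $L$ be its block sum with the row $(x_1,\dots,x_a)$.

The linear series on $\bbP^a$ parameterising $Y_L$ is the product of the series of the two blocks, and the second of these is $|\calO(1)|$. So $Y_L$ is the blow-up of the base ideal of the first. On the chart $x_a=1$, this ideal is $(x_0)+\mathfrak a$.
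\end{proof}

\begin{example}
For $a=3$, the ideal $(x_1^2,x_2^2)$ gives the non-normal chart $\{x_2^2=sx_1^2\}\times\mathbb A^1$. The ideal $(x_1x_2)$ gives the ordinary double point $\{x_1x_2=sx_0\}$, which is not a quotient singularity.

For $a=4$, take $\mathfrak a=(f_3,f_4)$, with general ternary forms of degrees $3$ and $4$. The chart $\{f_3=sf_4\}\times\mathbb A^1$ is a hypersurface, singular only along $x_1=x_2=x_3=0$, so it is normal. Blowing up this locus gives discrepancy $-1$, so the singularities are not rational.
\end{example}

\section{Powers of the ideal of submaximal minors}\label{sec:powers}

Let $B$ be a generic $k\times k$ matrix, with determinant $\delta$. Let $S=\bbC[B]=\Sym(U_1\otimes U_2)$, with maximal ideal $\frakm$, and let $I_t\subseteq S$ be the ideal of $t\times t$ minors. Set
\[F_d=\delta^{-d}I_{k-1}^d\subseteq S[\delta^{-1}].\]
This module is generated in degree $-d$, by the forms of degree $d$ in the entries of $B^{-1}$.

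\subsection{Linear syzygies}

\begin{theorem}\label{thm:linear}
For $i\le2$, the space $\Tor_i^S(F_d,\bbC)$ is concentrated in degree $i-d$. Moreover, $\reg F_d\le-d+\lfloor(k-1)^2/4\rfloor$. In particular, $F_d$ has a linear resolution if $k\le2$.
\end{theorem}

For large $d$, the exact regularity is computed in \cite{Rai18}. We need the bound for all $d$.

We have $S[\delta^{-1}]=\bigoplus M_\mu$, where $M_\mu=S_\mu U_1\otimes S_\mu U_2$ and $\mu\in\mathbb Z^k$ runs over the dominant weights. By \cite{DEP80}, the submodule generated by $M_\mu$ is the sum of the $M_{\mu'}$ with $\mu'\ge\mu$ entrywise. If the negative entries of $\mu$ are $-\eta_1,\dots,-\eta_{k-l}$, we call $\eta=(\eta_1\le\dots\le\eta_{k-l})$ the \emph{polar part} of $\mu$. Thus $F_d$ is the sum of the $M_\mu$ with $|\eta|\le d$. Setting $F_{-1}=0$, we obtain
\[F_d/F_{d-1}=\textstyle\bigoplus_{|\eta|=d}J_\eta,\]
where $J_\eta$ is the subquotient formed by the $M_\mu$ with polar part $\eta$.

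Up to a power of $\delta$, the $J_\eta$ are among the modules studied in \cite{RW14}. Let $\bbG$ be the product of the Grassmannians of $l$-dimensional quotients of $U_1$ and $U_2$, with tautological sequences $0\to\calR_i\to U_i\to\calQ_i\to0$. Let $\calV=S_{-\eta}\calR_1\otimes S_{-\eta}\calR_2$. By \cite[Lemma~3.2]{RW14}, pushed forward to $\bbG$,
\begin{equation}\label{eq:J}
R\Gamma\bigl(\bbG,\calV\otimes\Sym(\calQ_1\otimes\calQ_2)\bigr)=J_\eta.
\end{equation}
We use Bott's theorem in the following form. The bundle $S_\alpha\calQ_i\otimes S_\beta\calR_i$ has no cohomology unless the numbers $\alpha_s-s$ and $\beta_h-l-h$ are all distinct. In that case it has cohomology in exactly one degree, the number of pairs $(s,h)$ with $\alpha_s-s<\beta_h-l-h$.

\begin{lemma}\label{lem:loccoh}
The local cohomology of $J_\eta$ has one nonzero summand for each sequence $0\le\lambda_1\le\dots\le\lambda_l$ such that the numbers $s+\lambda_s$ and $h+\eta_h$ are all distinct. This summand lies in
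\[H_\frakm^{l^2+2b}(J_\eta)_{-l^2-|\lambda|-|\eta|},\qquad b=\#\{(s,h):s+\lambda_s>h+\eta_h\}.\]
Moreover, $\reg J_\eta\le-|\eta|+(k-1)^2/4$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, we may compute local cohomology along the zero section of a vector bundle of rank $l^2$ on $\bbG$. By Cauchy's formula,
\[H^i_\frakm(J_\eta)=\textstyle\bigoplus_\lambda H^{i-l^2}(\bbG,\calV\otimes S_\alpha\calQ_1\otimes S_\alpha\calQ_2),\qquad\alpha_s=-l-\lambda_s.\]
Bott's theorem gives the first claim. Hence $\reg J_\eta+|\eta|$ is the maximum of $2b-|\lambda|$, which is $0$ if $l=0$.

Let $l\ge1$, and let $b_s$ be the number of $h$ with $h+\eta_h<s+\lambda_s$. Then $\lambda_s\ge b_s$. If $\lambda_1=0$, then $b_1=0$ and $2b-|\lambda|\le b\le(l-1)(k-l)$. If $\lambda_1>0$, then none of the numbers equals $1$. So $\lambda_s\ge b_s+1$ and $2b-|\lambda|\le b-l\le l(k-l-1)$. Both bounds are at most $(k-1)^2/4$.
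\end{proof}

\begin{lemma}\label{lem:torJ}
For $i\le2$, the space $\Tor_i^S(J_\eta,\bbC)$ is concentrated in degree $i-|\eta|$.
\end{lemma}

\begin{proof}
Let $\xi$ be the kernel of $U_1\otimes U_2\to\calQ_1\otimes\calQ_2$. By \eqref{eq:J} and \cite[Thm.~5.1.2]{Wey03}, the part of $\Tor_i$ of degree $i+q-|\eta|$ is $H^q(\bbG,\bigwedge^{i+q}\xi\otimes\calV)$. Suppose that it is nonzero for some $q>0$. Then $0<l<k$.

The bundle $\xi$ is an extension of $\calQ_1\otimes\calR_2$ by $\calR_1\otimes U_2$. So $\bigwedge^{i+q}\xi\otimes\calV$ is filtered by the bundles
\[\bigl(S_\tau\calQ_1\otimes S_\sigma\calR_1\otimes S_{-\eta}\calR_1\bigr)\otimes\bigl(S_{\sigma'}U_2\otimes S_{\tau'}\calR_2\otimes S_{-\eta}\calR_2\bigr),\]
where $|\sigma|+|\tau|=i+q$, primes denote conjugate partitions, and $\tau'_1\le l$.

Every summand $S_\beta\calR_2$ of the second factor has $\beta_1\le l-1$. By Bott's theorem, this factor has no higher cohomology. So some summand $S_\tau\calQ_1\otimes S_\beta\calR_1$ of the first factor has cohomology in degree $q$. Here $\beta_h+\eta_h\ge0$ for all $h$, and $\sum_h(\beta_h+\eta_h)=|\sigma|$.

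Write $q=\sum q_h$, where $q_h$ is the number of $s$ with $\tau_s-s<\beta_h-l-h$. If $q_h>0$, then $\beta_h\ge q_h+h$, so $\beta_h+\eta_h\ge q_h+h+1$. Hence $|\sigma|\ge q+2$, and $i\ge2$.

Suppose $i=2$. Then $\tau=0$, $\eta_1=1$, $\beta=(q+1,-\eta_2,\dots)$ and $\sigma=(q+2)$. Bott's theorem forces $q=l$, and the contribution is
\[S_{(1^{l+1},-\eta_2,\dots)}U_1\otimes\bigl(\textstyle\bigwedge^{l+2}U_2\otimes S_{(0^l,-\eta)}U_2\bigr).\]
By Pieri's rule, every irreducible summand $S_\alpha U_1\otimes S_\gamma U_2$ of the nonlinear part of $\Tor_2$ therefore has $\alpha_{l+1}=1$ and $\gamma_{l+1}\le0$. But transposition preserves $J_\eta$ and exchanges $\alpha$ and $\gamma$. So there is no such summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The inclusion $F_{d-1}\to F_d$ equals $\sum_jB_{1j}\phi_j$, where $\phi_j:F_{d-1}\to F_d$ is multiplication by $(B^{-1})_{j1}$. It therefore induces zero on $\Tor^S(-,\bbC)$. Thus $\Tor_i(F_d,\bbC)$ injects into $\bigoplus_{|\eta|=d}\Tor_i(J_\eta,\bbC)$, and we conclude by the two lemmas.
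\end{proof}

\subsection{Restriction to linear spaces}

Let $0\neq\Lambda\subseteq\Mat_k$ be a linear subspace of codimension $\gamma$, and let $K_\Lambda$ be the Koszul complex on a basis of $\Lambda^\perp\subseteq S_1$. For a finitely generated graded $S$-module $M$, set
\[\calH^i(M)=H^i_\frakm(M\otimes K_\Lambda).\]
Short exact sequences of modules induce long exact sequences. There is a spectral sequence
\begin{equation}\label{eq:ss}
\textstyle\bigwedge^j\Lambda^\perp\otimes H^i_\frakm(M)_{w-j}\ \Longrightarrow\ \calH^{i-j}(M)_w,\qquad 0\le j\le\gamma.
\end{equation}
Also, $\calH^i(M)=0$ for $i>\dim(\Lambda\cap\operatorname{Supp}M)$. If this dimension is $0$, then $\calH^0(M)=M/\Lambda^\perp M$.

\begin{definition}
The space $\Lambda$ is \emph{obstructed} if $\calH^i(F_d)_{-d}\ne0$ for some $i\ge1$ and $d\ge0$.
\end{definition}

\begin{proposition}\label{prop:obstructed}
A general $\Lambda\subseteq\Mat_k$ of codimension $\gamma\ge5$ is obstructed in the following cases:
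\begin{enumerate}
\item $(k-1)^2-3\le\gamma\le k^2-4$ and $(k,\gamma)\ne(4,8),(4,9)$;
\item $(k,\gamma)=(5,8)$ or $(5,9)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\le d\le k-2$, let $t=k-d$ and $F'_d=\delta^{-1}I_t\subseteq F_d$. The quotient $F_d/F'_d$ is filtered by the $J_\eta$ such that $|\eta|\le d$ and some $\eta_h\ge2$. Since $\calH^i(S)$ lives in negative degrees,
\begin{equation}\label{eq:Fprime}
\calH^{i+1}(F'_d)_{-d}=\calH^i(S/I_t)_t.
\end{equation}
The ring $S/I_t$ is Cohen--Macaulay of dimension $k^2-(d+1)^2$, with $a$-invariant $-(t-1)k$ \cite{BH92}. If $\gamma$ is at most this dimension, the restriction to $\Lambda$ is Cohen--Macaulay with $a$-invariant $\gamma-(t-1)k$. Its top local cohomology is nonzero in degree $t$ as soon as $t\le\gamma-(t-1)k$. So \eqref{eq:Fprime} is nonzero for some $i\ge0$ whenever
\begin{equation}\label{eq:range}
(t-1)(k+1)<\gamma\le k^2-(d+1)^2.
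\end{equation}

In case (1), the dimension $e=k^2-\gamma$ satisfies $4\le e\le2k+2$. If $e\le k+1$, take $d=1$. Then $F_1=F'_1$ and \eqref{eq:range} holds. This covers $k=3$.

Now let $k\ge4$ and $e\ge k+2$, and take $d=2$, so that $F_2/F'_2=J_{(2)}$. In Lemma~\ref{lem:loccoh}, the numbers $s+\lambda_s$ must avoid $3$. The smallest choice is $1,2,4,\dots,k$, with $|\lambda|=b=k-3$. So the highest degree of $H^\bullet_\frakm(J_{(2)})$ is $-2-(k^2-k-2)$, and it occurs only in $H_\frakm^{k^2-5}$. There are two subcases.

\emph{Suppose $e=k+2$.} By \eqref{eq:ss}, $\calH^{k-3}(J_{(2)})_{-2}\ne0$. On the other hand, $\calH^{k-2}(F'_2)_{-2}=0$ by \eqref{eq:Fprime}, because $\Lambda\cap V(I_{k-2})$ has dimension $\max(0,k-7)<k-3$. Hence $\calH^{k-3}(F_2)_{-2}\ne0$.

\emph{Suppose $e\ge k+3$.} By \eqref{eq:ss}, $\calH^\bullet(J_{(2)})_{-2}=0$. So, for any $\Lambda$ of this dimension,
\begin{equation}\label{eq:d2}
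\calH^{i+1}(F_2)_{-2}=\calH^i(S/I_{k-2})_{k-2}.
\end{equation}
If $e\ge9$, then \eqref{eq:range} holds. The only other possibility in case (1) is $(k,e)=(5,8)$. There, \eqref{eq:d2} with $i=0$ is $\Sym^3\Lambda^*/D_3(\Lambda)$, which has dimension at least $120-100$.

In case (2), take $d=3$, so that \eqref{eq:range} holds. By Lemma~\ref{lem:loccoh}, the local cohomology of $J_{(2)}$, $J_{(3)}$ and $J_{(1,2)}$ lives in degrees at most $-13$; for $J_{(1,2)}$, note that $\lambda=0$ is not allowed. By \eqref{eq:ss}, $\calH^\bullet(F_3/F'_3)_{-3}=0$, and we conclude.
\end{proof}

The two pairs excluded above are true exceptions.

\begin{proposition}\label{prop:four}
Let $\Lambda\subseteq\Mat_4$ have codimension $8$ or $9$ and contain no matrix of rank one. Then $\Lambda$ is unobstructed if and only if $D_2(\Lambda)=\Sym^2\Lambda^*$. This holds for a general $\Lambda$.
\end{proposition}

\begin{proof}
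Necessity follows from \eqref{eq:d2}. Conversely, assume $D_2(\Lambda)=\Sym^2\Lambda^*$. We show $\calH^i(F_d)_{-d}=0$ for $i\ge1$. The case $d=0$ is clear. The case $d=1$ follows from \eqref{eq:ss} and \eqref{eq:Fprime}, since $S/I_3$ has $a$-invariant $-8$.

For $d\ge2$, let $G$ be the kernel of $F_d\to J_{(d)}$. By Lemma~\ref{lem:loccoh}, the only possible term of \eqref{eq:ss} for $J_{(d)}$ in degree $-d$ has $i=j=9$. So it suffices to treat $G$. Comparing polar parts gives
\[I_2G'\subseteq G\subseteq G',\qquad\text{where }G'=\delta^{-1}F_{d-2}.\]
By Theorem~\ref{thm:linear}, $\reg G'\le-d$, so $\calH^i(G')_{-d}=0$ for $i\ge1$. The quotient $G'/G$ is generated in degree $-d-2$ and annihilated by $I_2$. By the assumption on $D_2(\Lambda)$, we get $\calH^i(G'/G)_{-d}=0$ for $i\ge0$. Hence $\calH^i(G)_{-d}=0$ for $i\ge1$.

For the last claim, it suffices to give one example of dimension $8$. The $2\times2$ minors restrict injectively to $\mathfrak{sl}_4\simeq\mathfrak{so}_6$. The module $\Sym^2\mathfrak{so}_6$ is multiplicity free, with summands of dimensions $1,15,20,84$, and the minors span the first three. Their span is therefore that of the entries of $x^2$ and of $x\wedge x$, for $x\in\mathfrak{so}_6$.

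Write $V_j$ for the irreducible $\mathfrak{sl}_2$-module of highest weight $j$, and embed $\mathfrak{sl}_2$ in $\mathfrak{so}_5=\bigwedge^2V_4$. Take
\[\Lambda=\left\{\begin{pmatrix}\alpha&v\\-v^T&0\end{pmatrix}:\alpha\in\mathfrak{sl}_2,\ v\in V_4\right\}.\]
Then $D_2(\Lambda)$ contains $v^Tv$ and the entries of $\alpha^2-vv^T$, $\alpha v$, $\alpha\wedge\alpha$ and $\alpha\wedge v$. A nonzero $\alpha$ has rank $4$. So $\tr\alpha^2$ and $\alpha\wedge\alpha$ span the space $V_0\oplus V_4$ of quadrics in $\alpha$. From $\alpha^2-vv^T$ we then get all quadrics in $v$.

The bilinear forms make up $V_2\oplus V_4\oplus V_6$, and $\alpha v$ gives $V_4$. It remains to see that the vectors $\alpha\wedge v$ span $\bigwedge^3V_4=V_2\oplus V_6$. Otherwise, a nonzero submodule of $\bigwedge^2V_4=\mathfrak{sl}_2\oplus V_6$ has zero wedge product with every $\alpha$. It does not contain $\mathfrak{sl}_2$, since $\alpha\wedge\alpha\ne0$. In a weight basis $e_4,\dots,e_{-4}$, the lowering operator is a combination of $e_2\wedge e_{-4}$ and $e_0\wedge e_{-2}$ with nonzero coefficients. So the submodule does not contain $e_4\wedge e_2\in V_6$ either, a contradiction.
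\end{proof}

\section{Schubert varieties of general linear spaces}\label{sec:general}

In this section $n\le m$ and $L$ is general. For $E\in\Gr(n,V\oplus W)$, set $W_1=E\cap W$, and let $V_2$ be the projection of $E$ to $V$. We call $k=\dim W_1=\dim V/V_2$ the \emph{corank} of $E$, and we define
\[L_E=L\cap\Hom(V/V_2,W_1)\subseteq\Mat_k,\qquad e(E)=\dim L_E.\]
Replacing $E$ by $V_2\oplus W_1$ does not change $L_E$.

\subsection{The graph of the parameterisation}

Let $\Gamma\subseteq\Gr(n,V\oplus W)\times\bbP(\bbC\oplus\Hom(V,W))$ be the closure of $\Hom(V,W)$, embedded diagonally. Let $\Gamma_L\subseteq\Gamma$ be the preimage of $\bbP(\bbC\oplus L)$, and let $\pi$ be its projection to the Grassmannian.

We describe $\Gamma$ near a point $E$ of corank $k\ge1$. Choose splittings $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$. Let $\calU$ be the chart formed by the graphs of the maps
\[\begin{pmatrix}A&P\\Q&T\end{pmatrix}:W_1\oplus V_2\to V_1\oplus W_2.\]
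At $E$ we have $A=P=Q=0$, and also $T=0$ if $E=V_2\oplus W_1$. Embed $\calU\times\bbP(\Mat_k)$ in $\calU\times\bbP(\bbC\oplus\Hom(V,W))$ by
\[[B]\mapsto\left[x_0:\begin{pmatrix}I\\Q\end{pmatrix}B\begin{pmatrix}I&-P\end{pmatrix}+x_0\begin{pmatrix}0&0\\0&T\end{pmatrix}\right],\qquad x_0=\tfrac1k\tr(AB).\]
If $A$ is invertible, the point of $\calU$ is the graph of a map $x:V\to W$, and $[A^{-1}]$ is sent to $[1:x]$. So $\Gamma|_\calU$ is the closure of $\{(A,[A^{-1}])\}$, times the affine space of $(P,Q,T)$. The coordinate ring of this closure is
\[\calF=\bbC[tB^{-1},B]=\textstyle\bigoplus_dF_d\,t^d,\]
regarded as a quotient of $\bbC[A,B]$ via $A\mapsto tB^{-1}$. We grade it by the degree in $B$, so that $(F_d)_w\,t^d$ has $B$-degree $w+d$. Its part of $B$-degree $0$ is $\bbC[A]$, and $\calF/(A)=S$.

The equations of $L$ become linear forms $\ell_1,\dots,\ell_c$ in $B$, with coefficients in $\bbC[\calU]$. At $E$ they span $L_E^\perp$.

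\begin{lemma}\label{lem:graph}
The equations of $L$ form a regular sequence on $\Gamma$. The scheme $\Gamma_L$ is a variety with rational singularities, and $\pi:\Gamma_L\to Y_L$ is birational. The fibre over a point $E$ of positive corank is $\bbP L_E$. The map $\pi$ is an isomorphism near every point with $e(E)\le1$, and the locus $\{e(E)\ge e\}$ has codimension at least $e$ in $Y_L$.
\end{lemma}

\begin{proof}
The ring $\calF$ is isomorphic to the Rees algebra of $I_{k-1}$, which has rational singularities \cite{Bru91}. Hence so does $\Gamma$. The equations of $L$ are general members of a linear series on $\Gamma$ whose only base point is $0\in\Hom(V,W)$, where $\Gamma_L$ is smooth. By Bertini's theorem, they form a regular sequence, $\Gamma_L$ has rational singularities, and no component of $\Gamma_L$ lies in the boundary. So $\Gamma_L$ is the closure of $L$.

Since $\calF/(A)=S$, the scheme-theoretic fibre over $E$ is $\bbP L_E$. If it is a reduced point, then $\pi$ is a closed immersion nearby. Finally, for $e\ge1$, the preimage of $\{e(E)\ge e\}$ has dimension at most $a-1$ and fibres of dimension at least $e-1$.
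\end{proof}

Thus $Y_L$ has rational singularities at $E$ if and only if, near $E$, the map $\calO_\calU\to\pi_*\calO_{\Gamma_L}$ is onto and $R^i\pi_*\calO_{\Gamma_L}=0$ for $i>0$.

\subsection{A local criterion for rational singularities}

\begin{proposition}\label{prop:local}
Let $E\in Y_L$ have corank $k\ge1$, and let $e=e(E)$.
\begin{enumerate}
\item If $e\le3$ or $k\le2$, then $Y_L$ has rational singularities at $E$.
\item If $e=4$, then $R^i\pi_*\calO_{\Gamma_L}$ vanishes near $E$ for $i>0$.
\item If $E=V_2\oplus W_1$ and $L_E$ is obstructed, then $Y_L$ does not have rational singularities at $E$. The converse holds if $k=n=m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi_\bullet$ be the minimal bigraded free resolution of $\calF$ over $\bbC[A,B]$. There is a spectral sequence
\[\Tor^{\bbC[A]}_{i-j}\bigl(\Tor^S_j(\calF,\bbC),\bbC\bigr)\ \Longrightarrow\ \Tor_i^{\bbC[A,B]}(\calF,\bbC).\]
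By Theorem~\ref{thm:linear}, the generators of $\Phi_i$ have $B$-degree between $0$ and $i$, provided $i\le2$ or $k\le2$.

Near $E$, some $k^2-e$ of the forms $\ell_j$ cut out a $\bbP^{e-1}$-bundle $p:\bbP\to\calU$. Restrict $\Phi_\bullet$ to $\bbP$, and tensor it with the Koszul complex on the remaining forms. By Lemma~\ref{lem:graph}, this gives a resolution $\Psi_\bullet$ of $\calO_{\Gamma_L}$ on $\bbP$. Here $\Psi_0=\calO$. If $i\le2$ or $k\le2$, then $\Psi_i$ is a sum of line bundles $\calO(-j)$ with $0\le j\le i$.

Consider the spectral sequence $R^qp_*\Psi_i\Rightarrow R^{q-i}\pi_*\calO_{\Gamma_L}$. For $q>0$, the sheaf $R^qp_*\calO(-j)$ vanishes unless $q=e-1$ and $j\ge e$. In case (1), the only term with $q\ge i$ is therefore $p_*\Psi_0=\calO_\calU$. In case (2), there is no term with $q>i$. This proves (1) and (2).

For (3), let $\mathcal C$ be the part of $B$-degree $0$ of $R\Gamma_{(B)}\bigl(\calF[P,Q,T]\otimes K(\ell_1,\dots,\ell_c)\bigr)$, where $K$ denotes the Koszul complex. It sits in a triangle
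\[\mathcal C\to\bbC[\calU]\to R\Gamma(\pi^{-1}\calU,\calO_{\Gamma_L}).\]
So $Y_L$ has rational singularities at $E$ if and only if the localisation of $\mathcal C$ at $E$ has no cohomology in positive degrees. This property is preserved by derived restriction to $P=Q=T=0$.

After this restriction, the $\ell_j$ are linear forms in $B$ with constant coefficients, spanning $L_E^\perp$. Their Koszul complex has $K_{L_E}$ as a direct summand. So the $i$-th cohomology of the restricted complex has the direct summand $\bigoplus_d\calH^i(F_d)_{-d}$, computed for $\Lambda=L_E$. This is a graded $\bbC[A]$-module, so it vanishes if its localisation at $A=0$ does. This proves the first claim. If $k=n=m$, there are no coordinates $P,Q,T$, and the summand is all of $H^i(\mathcal C)$. This gives the converse.
\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{proposition}\label{prop:CM}
The variety $Y_L$ is Cohen--Macaulay if and only if it has rational singularities. This is the case if $c\le4$.
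\end{proposition}

\begin{proof}
Rational singularities are Cohen--Macaulay. For the converse we argue as in \cite[Lemma~3.3]{Kov99}. By Lemma~\ref{lem:graph}, $Y_L$ is regular in codimension $1$. So if it is Cohen--Macaulay, it is normal.

Suppose that $i\ge1$ is minimal with $R^i\pi_*\calO_{\Gamma_L}\ne0$, and localise at a generic point $y$ of its support. Near any $E$ of positive corank, $\Gamma_L$ is a closed subscheme of a $\bbP^{e(E)-1}$-bundle, so $R^i\pi_*\calO_{\Gamma_L}$ vanishes there if $i\ge e(E)-1$. By Lemma~\ref{lem:graph}, $y$ therefore has codimension at least $i+2$. Grauert--Riemenschneider vanishing and duality give $H^i_{\pi^{-1}(y)}(\calO_{\Gamma_L})=0$. By the Leray spectral sequence, $(R^i\pi_*\calO_{\Gamma_L})_y$ then injects into $H_y^{i+1}(\calO_{Y_L})=0$, a contradiction.

Now let $c\le4$. The equations of $L$ are linear forms in the Pl\"ucker coordinates. On $\calU$ they are, up to sign, the functions $\ell_j(\operatorname{adj}A)$. Let $Z$ be their zero scheme, and let $\Sigma$ be the locus of corank at least $2$. Off $\Sigma$, the projection from $\Gamma$ to the Grassmannian is an isomorphism, so $Z=Y_L$ there. If it is nonempty, $\Sigma$ is irreducible and locally defined by the submaximal minors of $A$. It is therefore Cohen--Macaulay of codimension $4$. It follows that $Z$ is a complete intersection, and that $Z=Y_L$ if $c\le3$.

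If $c=4$, a general point of $\Sigma$ has $k=2$ and $L_E=0$. There, the $\ell_j(\operatorname{adj}A)$ generate the ideal of $\Sigma$. Hence $Z$ is the reduced union $Y_L\cup\Sigma$. So $Y_L$ is geometrically linked to a Cohen--Macaulay variety, and is Cohen--Macaulay by \cite{PS74}.
\end{proof}

\subsection{The threshold}

Suppose $c\ge k^2-4$. For a fixed pair $(V_2,W_1)$, the condition $e(E)\ge4$ has codimension $4(c-k^2+4)$ in the Grassmannian of spaces $L$. The pairs form a family of dimension $k(n+m-2k)$. Therefore
\begin{equation}\label{eq:count}
4(c-k^2+4)>k(n+m-2k)\ \Longrightarrow\ e(E)\le3\text{ for all $E$ of corank $k$}.
\end{equation}

\begin{proposition}\label{prop:threshold}
Let $3\le k\le n$ and $c\ge k^2-4$. If some $E$ of corank $k$ has $e(E)\ge4$, then $Y_L$ is not normal. Such a point exists if $4(c-k^2+4)\le k(m-k)$.
\end{proposition}

We use Schofield's theorem \cite[Thms.~3.3 and 5.4]{Sch92}. For dimension vectors $\alpha,\beta$ of a quiver with Euler form $\langle\, ,\rangle$, the generic dimension $\operatorname{ext}(\alpha,\beta)$ of $\mathrm{Ext}^1$ is the maximum of $-\langle\alpha',\beta\rangle$, where $\alpha'$ runs over the dimension vectors of subrepresentations of a general representation of dimension $\alpha$. If it is zero, every representation of dimension $\alpha+\beta$ has a subrepresentation of dimension $\alpha$.

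\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
The quadruples $(V_2,W_1,\Lambda,L)$, where $\Lambda\subseteq L\cap\Hom(V/V_2,W_1)$ has dimension $4$, form an irreducible variety. At its general point, $\Lambda$ is general and equals $L_E$, because $c\ge k^2-4$. By hypothesis this variety dominates the Grassmannian of spaces $L$. So we may assume that $E=V_2\oplus W_1$ and that $L_E$ is general of dimension $4$. By Proposition~\ref{prop:obstructed}, $L_E$ is obstructed. Items (2) and (3) of Proposition~\ref{prop:local} give $\calO_{Y_L}\ne\pi_*\calO_{\Gamma_L}$, so $Y_L$ is not normal.

For existence, fix $V_2$. The space $L\cap\Hom(V/V_2,W)$ defines a representation of dimension $(km-c,m)$ of the Kronecker quiver with $k$ arrows. We need a subrepresentation of dimension $\alpha=(4,k)$. For $\beta=(km-c-4,m-k)$, the Euler form is
\begin{equation}\label{eq:euler}
\langle(x,y),\beta\rangle=y(m-k)-x(c-k^2+4).
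\end{equation}
Let $(x,y)$ be the dimension of a subrepresentation of a general representation of dimension $\alpha$. A general $4$-dimensional space of $k\times k$ matrices contains no nonzero matrix of corank at least $2$, so $x\ge1$ implies $y\ge k-1$. Having a $3$-dimensional subspace with images in a given hyperplane is a condition of codimension $3(k-1)>k-1$, so $x\ge3$ implies $y=k$. In all cases $4y\ge kx$. Hence \eqref{eq:euler} is nonnegative, and Schofield's theorem applies.
\end{proof}

Two families with $n=4$ need a separate argument.

\begin{lemma}\label{lem:n4}
Let $n=4$. If $c=8$ and $m\ge5$, or if $c=9$ and $m\ge8$, then $Y_L$ does not have rational singularities.
\end{lemma}

\begin{proof}
We use the following observation. Consider a hypersurface, invariant under change of bases, in the Grassmannian of subspaces of codimension $c$ of a space of matrices. It is defined by a semi-invariant of positive degree in the $c$ equations. As $V_2$ or $W_1$ moves in a projective space, this semi-invariant gives a section of an ample line bundle. So it vanishes somewhere.

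Let $c=8$, and fix $W'\subseteq W$ of dimension $5$. By a dimension count, for every hyperplane $W_1\subset W'$, the space $\Lambda=L\cap\Hom(V,W_1)$ has dimension $8$ and contains no matrix of rank one. The condition $D_2(\Lambda)\ne\Sym^2\Lambda^*$ is the vanishing of a $36\times36$ determinant, a nonzero section of $\calO(9)$ on $\Gr(8,16)$. So it holds for some $W_1$. Propositions~\ref{prop:four} and \ref{prop:local}(3) apply at $E=W_1$.

Let $c=9$, and fix $W'\subseteq W$ of dimension $8$. With $k=3$ and $W'$ in place of $W$, formula \eqref{eq:euler} reads $5y-4x$. Over the pairs $(x,y)$ considered above, its minimum is $-1$, attained at $\alpha$. So $\operatorname{ext}(\alpha,\beta)=1=-\langle\alpha,\beta\rangle$, and the generic $\Hom$ is zero. The variety of representations with a chosen subrepresentation of dimension $\alpha$ therefore maps generically finitely onto a hypersurface. For some line $V_2\in\bbP V$, the space $L\cap\Hom(V/V_2,W')$ lies on this hypersurface. This gives a point of corank $3$ with $e(E)\ge4$, and Proposition~\ref{prop:threshold} applies.
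\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
The first assertion and the sufficiency of (3) are Proposition~\ref{prop:CM}. The sufficiency of (2) is Proposition~\ref{prop:local}(1).

Condition (1) can be rewritten as $4(c-n^2+4)>n(m-n)$. By \eqref{eq:count}, it gives $e(E)\le3$ in corank $n$. Every $L_E$ is contained in some $L_{E'}$ with $E'$ of corank $n$. So $e(E)\le3$ everywhere, and Proposition~\ref{prop:local}(1) applies.

In case (4), \eqref{eq:count} gives $e(E)\le3$ in corank $3$. The only point not covered by Proposition~\ref{prop:local}(1) is then $E=W$. There we use Propositions~\ref{prop:four} and \ref{prop:local}(3).

Conversely, suppose that (1)--(4) all fail, so that $n\ge3$ and $c\ge5$. If $c\ge n^2-4$, then $Y_L$ is not normal, by Proposition~\ref{prop:threshold} with $k=n$.

Assume $c<n^2-4$. The intervals $[(k-1)^2-3,\,k^2-4]$, for $3\le k\le n$, contain all integers from $5$ to $n^2-4$. So, unless $n=4$ and $c\in\{8,9\}$, Proposition~\ref{prop:obstructed} provides $k\le n$ such that a general subspace of codimension $c$ of $\Mat_k$ is obstructed. Fix $E=V_2\oplus W_1$ of corank $k$. Then $L_E$ is such a subspace, and $E$ is a non-rational point of $Y_L$ by Proposition~\ref{prop:local}(3). If $n=4$ and $c\in\{8,9\}$, Lemma~\ref{lem:n4} covers everything except case (4) and the three excluded formats.

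Finally, assume also $m\ge n+7$. Choose $k$ with $k^2-4\le c<(k+1)^2-4$. Then $3\le k<n$ and $4(c-k^2+4)\le8k\le k(m-k)$. By Proposition~\ref{prop:threshold}, $Y_L$ is not normal.
\end{proof}

\section{Recovering the linear space from its Schubert variety}\label{sec:recover}

\begin{proof}[Proof of Main Theorem~\ref{thm:C}]
Item (1) was proved in Proposition~\ref{prop:normalisation}. In (2) and (3), the stated conditions are clearly sufficient.

Let $f:Y_L\to Y_{L'}$ be an equivalence of either kind. It sends some point of the open cell $L$ to a point of $L'$. Translations by elements of $L$ and $L'$ are induced by $\GL(V\oplus W)$ and preserve the respective Schubert varieties. So we may assume $f(0)=0$. Let $\varphi=df_0:L\to L'$.

In case (2), pullback by $f$ maps $\bigoplus_kD_k(L')$ onto $\bigoplus_kD_k(L)$, up to multiplication by a unit of the local ring at $0$. Taking terms of lowest order gives $\varphi^*D_k(L')=D_k(L)$. In the language of \cite{FH20}, the $D_k$ are the fundamental forms of $Y_L$.

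In case (3), $f$ is induced by an element of $\GL(V\oplus W)$ preserving $V$. This element acts on the tangent space $\Hom(V,W)$ of the Grassmannian through the induced automorphisms of $V$ and of $(V\oplus W)/V=W$. It maps the tangent space $L$ of $Y_L$ onto the tangent space $L'$ of $Y_{L'}$, as required.
\end{proof}

For a pencil, Lemma~\ref{lem:regular} shows that $D_k$ consists of all multiples of degree $k$ of the $k$-th determinantal divisor. So two pencils, of any sizes, have projectively equivalent Schubert surfaces if and only if they have the same generic rank and equivalent regular components. This contains the reconstruction theorem of \cite{GGK26}.

\end{document}
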